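# From veering triangulations to dynamic pairs of linear size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We place the two branched surfaces of a transverse veering triangulation in a canonical position where they form a dynamic pair with at most three pinched tetrahedra per veering tetrahedron. This answers a question of Schleimer and Segerman. We also prove that no canonical position achieves a constant smaller than three.

## 1. Introduction

Mosher's *dynamic pairs* [10] are combinatorial models for pseudo-Anosov flows. Two transverse branched surfaces stand in for the weak stable and unstable foliations. They meet in the *dynamic train-track*, whose edges give flow boxes. They cut the manifold into neighbourhoods of the cusps and a number of balls, called *pinched tetrahedra*.

A transverse veering triangulation $\mathcal V$, as introduced by Agol [2], has an upper branched surface $B^{\mathcal V}$ and a lower branched surface $B_{\mathcal V}$. Schleimer and Segerman [11, Theorem 10.1] isotope these to a canonical *draped position*, where they form a dynamic pair. For finite $\mathcal V$ they find this position in polynomial time and give a quadratic bound on the size of its dynamic train-track. They note that quadratic growth does occur, and ask whether a different canonical construction has linear size. Our main result provides one.

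**Theorem 6.1.** *Suppose that $\mathcal V$ is a transverse veering triangulation, finite or not. Then $B^{\mathcal V}$ and $B_{\mathcal V}$ can be isotoped to a canonical* slit position, *in which they form a dynamic pair. If $\mathcal V$ has $n$ tetrahedra, then the pair has at most $3n$ pinched tetrahedra, its dynamic train-track has at most $9n$ edges, and it can be computed in time $O(n)$.*

The bound $3n$ is sharp. A canonical position respects all automorphisms of $\mathcal V$. For a once-punctured torus bundle it therefore respects the elliptic involution; we call such a position *symmetric*.

**Theorem 7.1.** *Suppose that $\mathcal V$ is the veering triangulation of the once-punctured torus bundle with monodromy $\pm R^{m_1}L^{m_2}\cdots R^{m_{q-1}}L^{m_q}$, where all $m_k\ge1$. Let $n=\sum m_k$. Then every symmetric dynamic position of $\mathcal V$ has at least*
$$2n+2\sum_k\lfloor m_k/2\rfloor$$
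*pinched tetrahedra. Slit position has exactly this many. If all $m_k$ are even, the number is $3n$.*

**Remark 1.1.** The difficulty is to be small and canonical at once. Pushing one surface slightly off the other gives something of linear size. However, this needs a choice of edge orientations, and for some triangulations no choice works [11, Section 4.2]. Draping avoids choices by splitting the surfaces a long way, which makes the pair large. We split them much less.

The construction takes place in the link space. In Section 4 we realise each shearing region of [11] as a strip there. In Section 5 we slit the strip along the sides of its edge rectangles, and slightly further. This gives a movie of pairs of train-tracks in each region. In Section 6 we prove that the movies form a dynamic pair. Its pinched tetrahedra are the points where two slits meet. At most $2n$ of these are corners of edge rectangles. The others come from square arrays of tetrahedra, and a pairing of faces shows that there are at most $n$ of them. Section 7 gives the lower bound.

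### 1.1. Other work

The closest earlier work is [11]. We use its crimped shearing decomposition and its method of checking the axioms in cross-sections, but not draped position. The link space is due to Frankel, Schleimer, and Segerman [5, 12], following Guéritaud [8]. Cutting along stable and unstable separatrices to obtain a Markov partition is classical [1]. Shearing regions are relatives of the staircase moves of Delecroix and Ulcigrai [4].

Agol and Tsang [3] build a flow from the reduced flow graph, which has linear size. Landry and Tsang [9] use the flow graph to complete one veering branched surface to a dynamic pair. Both constructions favour one of the two surfaces, and neither places $B^{\mathcal V}$ and $B_{\mathcal V}$ together.

## 2. Triangulations, link spaces, and branched surfaces

### 2.1. Veering triangulations

Suppose that $M$ is a connected oriented three-manifold with a transverse veering triangulation $\mathcal V$. See [11, Section 2] for the definitions. Each tetrahedron has a top edge, a bottom edge, and four equatorial edges, which bound its *equatorial square*. It is a *fan* if its top and bottom edges have the same colour, and a *toggle* otherwise.

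Every edge $e$ has finite degree. On each side of $e$ there is either a single fan of the colour of $e$, or a *stack*: a toggle, some fans of the other colour, and a second toggle [6, Observation 2.6]. If $\mathcal V$ has $n$ tetrahedra, then it has $2n$ faces and $n$ edges.

Except when counting, we work equivariantly in the universal cover.

### 2.2. Link spaces

We use the following facts about the link space $\mathcal L$. See [5, Theorems 10.51 and 11.39] and [12].

**(L1)** The link space is a plane with transverse *vertical* and *horizontal* foliations and an action of $\pi_1(M)$. The cusps of the universal cover are ideal points of $\mathcal L$. From each cusp issues a bi-infinite sequence of leaves, alternately vertical and horizontal, which we call *prongs*. No leaf issues from two cusps.

**(L2)** Edges, faces, and tetrahedra correspond bijectively, respecting incidence, to the following rectangles in $\mathcal L$.

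- An edge rectangle $R(e)$ has cusps at two opposite corners. The edge is red if its slope is positive and blue if its slope is negative.
- A face rectangle has a cusp at one corner and a cusp inside each of the two sides away from that corner.
- A tetrahedron rectangle has cusps $W,N,E,S$ inside its west, north, east, and south sides. The bottom edge is $WE$ and the top edge is $NS$.

A prong *belongs* to a face or tetrahedron if it issues from one of its cusps into the interior of its rectangle. So a face has one prong of each kind, and a tetrahedron has two.

**(L3)** The faces and tetrahedra to which a prong belongs form a bi-infinite ascending sequence. Their rectangles cut off initial segments of the prong. For a vertical prong, these segments shrink to the cusp as we descend and exhaust the prong as we ascend. For a horizontal prong the directions are reversed. This follows from the astroid lemma [12, Lemma 4.10].

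### 2.3. Branched surfaces

Both $B^{\mathcal V}$ and $B_{\mathcal V}$ are smoothings of the dual two-skeleton. So each has a sector for every edge, a vertex for every tetrahedron, and a complementary region for every cusp.

In each face, two sectors of $B^{\mathcal V}$ meet at angle zero, forming a *crease*. The crease lies in the region of the cusp from which the vertical prong of the face issues. Thus the branch lines of $B^{\mathcal V}$ correspond to the vertical prongs. In a surface made of faces, $B^{\mathcal V}$ traces a train-track dual to the triangulation. Flipping the surface upwards across a tetrahedron splits this track.

The same holds for $B_{\mathcal V}$, using horizontal prongs and downward flips. As in [11], upper objects are *green* and lower objects are *purple*.

## 3. Dynamic pairs

We follow [11, Sections 3 and 4], which adapts [10].

**Definition 3.1.** Fix a metric and a smooth non-vanishing vector field $X$. A branched surface is *stable dynamic* if the orthogonal projection of $X$ to it never vanishes and crosses the branch locus obliquely, from the one-sheeted side to the two-sheeted side. It is *unstable dynamic* if the crossing is in the opposite direction.

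Suppose that $B^*$ is stable dynamic and $B_*$ is unstable dynamic. When we say that they are transverse, we include that the branch lines of each are transverse to the other. A vertex of one may lie on the other; Lemma 7.2 shows that this cannot be avoided.

**Definition 3.2.** Suppose that $C$ is a component of $M-(B^*\cup B_*)$.

- $C$ is a *pinched tetrahedron* if its closure in the path metric is a tetrahedron with two smooth green faces meeting in a crease and two smooth purple faces meeting in a crease.
- $C$ is a *dynamic shell* if it is a product neighbourhood of a cusp whose frontier is an alternating union of smooth green and purple annuli or strips, called its *faces*.

We recognise a pinched tetrahedron by its cross-sections [11, Section 4.1]. It is born when a green track-cusp crosses the purple track. It is then a *green trigon* until that track-cusp leaves, and a *quadragon* until a purple track-cusp backs into it. It remains a *purple trigon* until that track-cusp backs out, when it dies.

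**Definition 3.3.** The surfaces $B^*$ and $B_*$ form a *dynamic pair* if the following hold.

1. (Transversality) They are transverse.
2. (Components) Each complementary component is a pinched tetrahedron or a dynamic shell.
3. (Transience) Each component of $B_*-B^*$ contains a shell face in which all of its upwards rays eventually remain. The same holds for downwards rays in $B^*-B_*$.
4. (Separation) No two-cell of $B^*\cup B_*$ has shells on both sides.

Here an upwards ray ascends forever and crosses the branch locus only in the direction of $X$. The *dynamic train-track* is $B^*\cap B_*$.

**Definition 3.4.** A *dynamic position* of $\mathcal V$ is a dynamic pair with $B^*$ isotopic to $B^{\mathcal V}$ and $B_*$ isotopic to $B_{\mathcal V}$. A choice of dynamic position for each $\mathcal V$ is *canonical* if every isomorphism of veering triangulations carries one chosen pair to the other, up to ambient isotopy. Isomorphisms may reverse the orientation or the co-orientation. In the latter case they exchange the two surfaces.

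## 4. Shearing regions and strips

### 4.1. Crimping

We recall the decomposition of [11, Section 5]. Cutting along all equatorial squares gives the *shearing regions*. Each is a bi-infinite chain of half-tetrahedra, glued along a zigzag of faces. The edges shared by consecutive faces are *helical*. They have a common colour, which is the colour of the region. The remaining edges of the zigzag are *longitudinal* and have the other colour.

For each stack at each edge $e$, fold together collars of $e$ in the squares of the stack. This creates a branch line parallel to $e$, called a *crimped edge*. From now on, *region* means a shearing region after this folding. The crimped edges cut the union of the squares into *tiles* of two kinds.

- A *toggle square* is what remains of the square of a toggle.
- A *run* consists of a maximal sequence of helical edges separated by fan squares, together with those squares and the collars at its ends. It may have one edge, or infinitely many.

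Each tile has one region above it and one below. On one side of a crimped edge lies the run containing its parallel edge. On the other side lie the tiles of the stack.

### 4.2. Strips

Fix a region $U$. Reflecting if necessary, we assume that $U$ is blue. Its faces are $a_{i-1}a_ib_i$ and $a_ib_ib_{i+1}$, for $i\in\mathbb Z$. Consecutive face rectangles overlap in the rectangle of a helical edge, so their union has coordinates $(x,y)$ adapted to the foliations. By (L2) we may arrange that both coordinates of $a_i$ and of $b_i$ increase with $i$, and that
$$x(a_i)<x(b_i),\qquad y(b_{i+1})<y(a_i).\tag{4.1}$$

We call the $a_i$ *front* cusps and the $b_i$ *back* cusps. The edges $a_ib_i$ are the *upper* helical edges, and the $a_ib_{i+1}$ are the *lower* ones. The union of their rectangles is the *strip* $\Sigma$. It consists of the points lying south-east of some front cusp and north-west of some back cusp.

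We often use two symmetries of this set-up. The *half-turn* $(x,y)\mapsto(-x,-y)$ exchanges front and back. The *reversal* $(x,y)\mapsto(-y,-x)$ exchanges vertical with horizontal, and upper with lower.

**Lemma 4.2.**

1. *If $a_i$ is north-west of $b_j$, then they span an edge.*
2. *If also $a_{i-1}$ is north-west of $b_{j-1}$, then there is a tetrahedron $t(i,j)$ with $(W,N,E,S)=(a_{i-1},a_i,b_j,b_{j-1})$.*
3. *The cusps have distinct $x$-coordinates, and only finitely many lie between any two. The same holds for $y$.*

*Proof.* The rectangle in (1) lies in $\Sigma$. The rectangle in (2) lies in $\Sigma\cup R(a_{i-1}a_i)\cup R(b_{j-1}b_j)$. So (L2) applies.

Distinctness follows from (L1). If $k<j$ and $y(a_k)>y(b_j)$, then $a_kb_{j-1}b_j$ is a face. Since $b_{j-1}b_j$ has finite degree, there are finitely many such $k$ for each $j$. This, its images under the symmetries, and (4.1) give (3). ∎

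We normalise so that the $x$-coordinates of the cusps are exactly the multiples of ten, and likewise for $y$.

The upper boundary of $U$ is made from the squares of the tetrahedra $K_i=t(i,i)$. The lower boundary is made from those of $L_i=t(i,i+1)$. Note that

- $K_i$ is a toggle if and only if $x(b_{i-1})<x(a_i)$, and
- $L_i$ is a toggle if and only if $y(a_{i-1})<y(b_{i+1})$.

### 4.3. Hooks

A stack at an edge $e$ determines a corner of $R(e)$, namely the one interior to the rectangles of the stack. The two sides of $R(e)$ at this corner form a *hook*. We draw the crimped edge as the hook pushed one unit into $R(e)$, with its ends bent to converge to the cusps.

The longitudinal crimped edges of $U$ then bound a slight enlargement $\hat\Sigma$ of $\Sigma$. We identify $U$ with $\hat\Sigma\times[0,1]$, with each interval over $\partial\hat\Sigma$ collapsed to a point. The copies of $\hat\Sigma$ are the *cross-sections*. The helical crimped edges cut the bottom and top cross-sections into their tiles.

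## 5. Slitting

### 5.1. Slits

For a cusp $c$ of $U$, let $s(c)$ and $u(c)$ be its vertical and horizontal prongs meeting $\Sigma$. Each of these belongs to exactly one $L_i$ and exactly one $K_j$. A *slit* is an initial segment of one of them. We give formulae for front slits; those for back slits follow by the half-turn.

Let $G^-$ be the union of the boundaries of the rectangles of the lower helical edges. Define $G^+$ likewise from the upper helical edges. Each consists of one slit in every prong:

- in $G^-$, the slit $s(a_i)$ ends at height $y(b_{i+1})$ and $u(a_k)$ ends at $x(b_{k+1})$;
- in $G^+$, the slit $s(a_i)$ ends at height $y(b_i)$ and $u(a_k)$ ends at $x(b_k)$.

So the slits end in pairs, at corners. We say that a slit *overshoots* if we continue it past its corner until it first meets $G^-$, respectively $G^+$, again.

**Definition 5.1.** Start from $G^-$. Let $v^-$ be the family of vertical slits, all of which overshoot. Let $h^-$ be the family of horizontal slits, where those belonging to a fan $L_i$ overshoot and the others are unchanged.

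Now start from $G^+$. Let $h^+$ be the family of horizontal slits, all of which overshoot. Let $v^+$ be the family of vertical slits, where those belonging to a fan $K_i$ overshoot and the others are unchanged.

For example, let $a_k$ be the highest front cusp below $b_{i+1}$. In $v^-$, the slit $s(a_i)$ ends on $u(a_k)$ if $y(b_i)<y(a_k)$ and $x(a_i)<x(b_{k+1})$. Otherwise it ends on $u(b_i)$.

An overshoot belonging to a fan stays inside the rectangle of the neighbouring helical edge. The four slits belonging to a toggle form a *pinwheel*: their prongs bound a central rectangle, and each slit runs along one side of it and ends at the far corner. The pinwheel is the same whether the toggle is seen as some $K_i$ or as some $L_i$.

To pass between these two pairs of families we need a third. The obvious choice is the vertical slits of $G^+$ and the horizontal slits of $G^-$. We trim this choice to remove some crossings that are not needed.

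**Definition 5.2.** A pair $(k,i)$ is *wasteful* if
$$y(b_i)<y(a_k)<y(a_{k+1})<y(b_{i+1})\quad\text{and}\quad x(b_k)<x(a_{i-1})<x(a_i)<x(b_{k+1}).$$
In a wasteful pair, each of $k$ and $i$ determines the other. We define families $v^0$ and $h^0$ as follows. If $(k,i)$ is wasteful, then $s(a_i)$ ends on $u(a_{k+1})$, and $u(a_k)$ ends on $s(a_{i-1})$. All other slits $s(a_i)$ end on $u(b_i)$, and all other slits $u(a_k)$ end on $s(b_{k+1})$.

The five *states* of $U$ are, in order,
$$(v^-,h^-),\quad (v^-,h^0),\quad (v^0,h^0),\quad (v^0,h^+),\quad (v^+,h^+).$$
The reversal takes this list to the same list read backwards.

**Lemma 5.3.** *We have $v^-\subset v^0\subset v^+$ and $h^-\supset h^0\supset h^+$. In every state, each slit ends at an interior point of a slit of the other kind.*

*Proof.* By symmetry it suffices to treat front slits, the inclusions of vertical slits, and the first three states.

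In $v^-$ and $v^0$ the slit $s(a_i)$ ends at or above $y(b_i)$. In $v^+$ it ends at or below $y(b_i)$. If $i$ lies in no wasteful pair, then it reaches $y(b_i)$ in $v^0$. If $(k,i)$ is wasteful, then the overshoot in $v^-$ is stopped by $u(a_{k+1})$, or sooner. This gives the inclusions.

Every slit of $h^-$ or $h^0$ ends on a vertical slit of $G^-$. In the wasteful case this holds because $y(b_i)<y(a_k)$. The vertical slits of $G^-$ all overshoot, so these ends are interior to $v^-$.

Similarly, every slit of $v^0$ ends on a horizontal slit of $G^+$, and so at an interior point of $h^+\subset h^0$. The same holds for a slit $s(a_i)$ of $v^-$ that ends on $u(b_i)$. The remaining case is that it ends on $u(a_k)$. Then $y(b_i)<y(a_k)<y(b_{i+1})<y(a_{k+1})$, so $k$ lies in no wasteful pair. Thus in $h^0$ the slit $u(a_k)$ reaches $x(b_{k+1})>x(a_i)$. ∎

### 5.2. Diagrams

Thicken each slit by three units on both sides and behind its cusp. Its other end is its *tip*. A tip stops two units short of the centre line of the slit on which it ends, with the following exceptions. In $v^\pm$ and $h^\pm$, the tips of a pinwheel stop on the centre line. A slit of $v^0$ that is no longer than in $v^-$ is copied from $v^-$, and likewise for $h^0$ and $h^+$.

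Let $\alpha_i$ and $\beta_i$ be the heights of the tips of $s(a_i)$ and $s(b_i)$. In every state
$$\alpha_i<\alpha_{i+1},\qquad \beta_i<\beta_{i+1},\qquad \alpha_i\le y(a_{i-1})<\beta_i,\qquad \beta_i\ge y(b_{i+1}).\tag{5.4}$$
Indeed, $y(b_i)<\alpha_i<y(b_{i+1})$ in $v^-$ and $v^0$, while $y(b_{i-1})<\alpha_i\le y(b_i)$ in $v^+$. Also, if $y(a_{i-1})<y(b_{i+1})$ then $L_i$ is a toggle and $\alpha_i=y(a_{i-1})$ in $v^-$. The half-turn gives the remaining inequalities.

Moreover, no $\alpha_i$ equals any $\beta_j$. They could agree only on a centre line. Within one state, the front tips lying on centre lines use the prongs of one side of the strip, and the back tips use those of the other.

Remove the thickened vertical slits from $\hat\Sigma$. What remains is foliated by horizontal *ties*. It is a neighbourhood of a train-track $\tau^*$ with one track-cusp at each tip. The horizontal slits similarly give a track $\tau_*$.

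By Lemma 5.3, every tip is buried in a thickened slit of the other kind. So the components of the intersection of the two neighbourhoods have only convex right-angled corners. Thus they are rectangles, which we call *cells*. Draw $\tau_*$ across each cell at half its height, and $\tau^*$ at half its width. The tracks cross once in each cell and nowhere else. This is the *diagram* of the state.

The complementary components of a diagram correspond to the overlaps of the thickened slits. There is one at each cusp. There is a quadragon wherever two slits cross, a green trigon at each vertical tip, and a purple trigon at each horizontal tip. The only qualification is that each longitudinal crimped edge cuts one corner off the component at the corner of its hook.

**Lemma 5.5.** *In the first and last states, each crimped edge meets each track exactly once. The diagram in a tile is the same whether it is computed from the region above or the region below.*

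*Proof.* Both parts of each hook are covered by thickened slits. For longitudinal hooks this follows from (5.4) and the reversal. For helical hooks, the covering slits are two arms of the adjacent pinwheel. No other slit reaches the crimped edge, because overshoots belonging to fans stay in the rectangles of their run and stop two units short. So the crimped edge consists of one tie of each track, joined by arcs inside the overlaps.

In a toggle square the slits are those of the pinwheel. In a run they are the sides of the rectangles of its edges, together with the overshoots belonging to its fans. Both descriptions depend only on the tile. ∎

### 5.3. The movie

Place the five diagrams at heights $0,\frac14,\frac12,\frac34,1$ in $U$. Between consecutive states only one family changes.

Suppose that the vertical slits grow. Keep $\tau_*$ fixed and move each vertical tip at constant speed, with $\tau^*$ following. A moving tip never meets a horizontal tip, since these are buried in the old vertical slits. It passes through a sequence of cells, dividing each in two. Halfway through each cell, its track-cusp crosses $\tau_*$, moving forwards. When the horizontal slits shrink, we use the reversal of this procedure. The inequalities (5.4) are linear, so they hold throughout.

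**Definition 5.6.** By Lemma 5.5 the movies agree on the tiles. The tracks $\tau^*$ and $\tau_*$ therefore sweep out branched surfaces $B^*$ and $B_*$ in $M$. We call this pair *slit position*.

### 5.4. The isotopy

For $j\le i$, call $i-j+1$ the *depth* of $t(i,j)$. The tetrahedra of depth one are the $K_i$. The lower faces of a tetrahedron of depth $k+1$ are upper faces of tetrahedra of depth $k$.

**Lemma 5.7.** *The track $\tau^*$ changes only by the splits dual to upward flips. Between splits, it is dual to the triangulation obtained from the zigzag by flipping those $t(i,j)$ with $j\le i$ and $\alpha_i<\beta_{j-1}$.*

*Proof.* Let $\mu_i$ be the midpoint of $[y(b_{i+1}),y(a_i)]$. Consider the tip heights $\alpha_i=\mu_{i-1}+1$ and $\beta_i=\mu_i-1$. They satisfy (5.4), and the resulting track is dual to the zigzag. Move linearly from these heights to those of the first state, and then follow the movie.

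The track changes only when two tips lie on a common tie. By (5.4), these are the tips of $s(a_i)$ and $s(b_{j-1})$ for some $j\le i$. Such a pair passes at most once, from $\alpha_i>\beta_{j-1}$ to $\alpha_i<\beta_{j-1}$.

At their common height, the slits $s(a_{i-1})$ and $s(b_j)$ are present. Front slits of index greater than $i$, and back slits of index less than $j-1$, are absent. So the two tips share a tie exactly when $x(a_{i-1})<x(b_{j-1})$ and $x(a_i)<x(b_j)$. By Lemma 4.2 this is exactly when $t(i,j)$ exists. In that case the branch between $a_{i-1}$ and $b_j$ splits to give a branch between $a_i$ and $b_{j-1}$. This is the flip across $t(i,j)$. ∎

**Proposition 5.8.** *The surface $B^*$ is isotopic to $B^{\mathcal V}$, and $B_*$ is isotopic to $B_{\mathcal V}$.*

*Proof.* By the reversal it suffices to treat $B^*$. Let $D^-\subset D^+$ be the sets of tetrahedra flipped in the first and last states of $U$. In the last state $\alpha_i\le y(b_i)<y(a_{i-1})\le\beta_{i-1}$, so $D^+$ contains every $K_i$.

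By Lemma 5.5, the first and last triangulations contain the edges parallel to the crimped edges. So the flips take place tile by tile. Let $D(T)$ be the set flipped in a tile $T$, with depth measured in the region above $T$. Then $D^-$ is the union of the $D(T)$ over the lower tiles of $U$. Also, $D^+$ consists of the $K_i$ and the $D(T)$ over the upper tiles, with all depths in the latter increased by one.

Define a branched surface $B_k$ by retaining only the members of each $D(T)$ of depth at most $k$. In $B_0$, each region contains just the splits of its own $K_i$. So $B_0$ is $B^{\mathcal V}$.

In $B_k$, the members of $D(T)$ of depth $k+1$ are split in the region above $T$. These splits have disjoint supports and may be performed first. Pushing them down through $T$, for all $T$, is an isotopy from $B_k$ to $B_{k+1}$. The tetrahedron $t(i,j)$ contains the edge $a_{i-1}a_i$, which has finite degree. So this sequence of isotopies is locally finite. It is equivariant, and its limit is $B^*$. ∎

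## 6. The dynamic pair

**Theorem 6.1.** *Suppose that $\mathcal V$ is a transverse veering triangulation, finite or not. Then $B^{\mathcal V}$ and $B_{\mathcal V}$ can be isotoped to a canonical* slit position, *in which they form a dynamic pair. If $\mathcal V$ has $n$ tetrahedra, then the pair has at most $3n$ pinched tetrahedra, its dynamic train-track has at most $9n$ edges, and it can be computed in time $O(n)$.*

Proposition 5.8 supplies the isotopies. The rest of the proof occupies this section.

### 6.1. Transversality

In every cross-section the two tracks are transverse, and the track-cusps cross the other track transversely. So $B^*$ and $B_*$ are transverse.

We now construct $X$. At each point $z$, choose a vector $X_z$ that points up through the cross-sections, is tangent to whichever surfaces contain $z$, and crosses any branch line at $z$ in the required direction.

- At an ordinary point of a branch line, tilt its tangent slightly.
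- At a vertex, such a vector exists because green tracks split, and purple tracks fold, as we ascend.
- Where a branch line meets the other surface, use the tangent to the intersection. This works because green track-cusps cross forwards and purple ones cross backwards.

Points of the last two kinds are isolated. So we may choose the metric so that $X_z$ always makes an acute angle with the upward branch lines at $z$.

Now require that the projection of $X$ to each surface points upwards, crosses the branch lines correctly, and makes an acute angle with them. These conditions are open and convex. A partition of unity gives $X$, and both surfaces are dynamic.

### 6.2. Components

It is convenient to extend each cross-section across each longitudinal crimped edge. We add a parallel copy of the part of the adjacent run that lies along the thickened hook. This part does not change with height, and it restores the missing corner noted in Section 5.2.

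#### 6.2.1. Pinched tetrahedra

Suppose that a component $C$ contains no cusp. Its cross-sections are trigons and quadragons. They all sit at a single point $p\in\mathcal L$, where a vertical prong $s$ meets a horizontal prong $u$.

Only two moves alter such cross-sections. A green crossing turns a green trigon into a quadragon and creates a new green trigon. A purple crossing destroys a purple trigon and turns a quadragon into a purple trigon.

By (L3), the slit in $s$ does not reach $p$ in sufficiently low regions. Likewise the slit in $u$ does not reach $p$ in sufficiently high regions. So $C$ is born and dies, passing through the three stages in order. Thus it is a pinched tetrahedron.

The tip in $s$ only advances as we ascend. So *the point $p$ determines $C$*.

#### 6.2.2. Dynamic shells

Suppose that $C$ contains a cusp $c$. In each cross-section at $c$, it is cut off by one smooth green arc and one smooth purple arc. These meet in the cell at $c$. So each region at $c$ meets $C$ in the product of a ray and a bigon. An arc of $B^*\cap B_*$ divides the bigon into a green triangle and a purple triangle. The bigons tile the link of $c$, which is a plane. Hence $C$ is a product neighbourhood of $c$.

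The cell at $c$ is never the centre of a pinwheel. So the dividing arcs cross tiles only in runs. They join up to form proper lines, one for each quadrant at $c$.

The green triangles lying along one horizontal prong $u$ are stacked in the order given by (L3). They form a connected surface. Stacks are finite, so the branch line of $u$ meets regions of both colours. Therefore this surface is bounded by exactly two of the lines, namely those of the two quadrants adjacent to $u$. So it is a strip. The same holds for the purple triangles. Thus $C$, and its image in $M$, is a dynamic shell.

### 6.3. Transience

Suppose that $F$ is a component of $B_*-B^*$. It consists of parts of the purple tracks that cross the slits in a single vertical prong $s$. Let $F'$ be the purple shell face along $s$.

In each extended cross-section, finitely many complementary components lie along the slit in $s$. They are ordered by distance from the cusp, beginning with the shell. A point $z\in F$ off the branch locus lies between two of them. Let $C(z)$ be the nearer one.

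Let $z$ travel along an upwards ray in $F$. New components are born only at the tip. So $C(z)$ can change only when $z$ crosses the branch locus. It crosses from two sheets to one, so any change replaces $C(z)$ by a nearer component. All such components are present in the initial cross-section. Hence $C(z)$ is eventually constant.

Pinched tetrahedra are compact, so the final value of $C(z)$ is the shell. Thus the ray eventually remains in $F'$. Following the purple track upwards gives such a ray from any point of $F$, so $F'\subset F$. The reversal deals with $B^*-B_*$.

### 6.4. Separation

Suppose that a green two-cell has shells on both sides. These shells lie in the same complementary region of $B_*$, so they contain the same cusp. But the two sides of a green sector belong to the two ends of an edge, and these are distinct cusps. This is a contradiction. The purple case is the same. So slit position is a dynamic pair.

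### 6.5. Counting

Suppose now that $\mathcal V$ has $n$ tetrahedra. By Section 6.2.1 it suffices to count, up to deck transformations, the points where two slits meet.

A point $s(a_i)\cap u(b_j)$ is a corner of an edge rectangle, by Lemma 4.2. So is a point $s(a_i)\cap u(a_{i-1})$. There are $2n$ such corners. Up to the half-turn, each remaining point is $s(a_i)\cap u(a_k)$ with $i-k\ge2$. We show that there are at most $n$ of these.

**Definition 6.2.** Suppose that $F$ is a face and $t$ is the tetrahedron above it. Orient the coordinates so that $F$ is the face $WNE$ of $t$, and so that $WE$ has negative slope. A *$p\times q$ block at $F$* consists of a *front chain* of cusps $a_0,\dots,a_p$ and a *back chain* $b_0,\dots,b_q$ with the following properties.

- For all $1\le i\le p$ and $1\le j\le q$ there is a tetrahedron $t(i,j)$ with $(W,N,E,S)=(a_{i-1},a_i,b_j,b_{j-1})$.
- We have $t(p,1)=t$.

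The tetrahedra below the two lower faces of $t(i,j)$ are $t(i,j+1)$ and $t(i-1,j)$. So a block of given size at $F$ is unique if it exists. By the half-turn, a $p\times q$ block at $F$ is a $q\times p$ block at the other lower face of $t$.

If $p\ge2$ and $q\ge 2$, then deleting $b_0$ gives a $p\times(q-1)$ block at the face $WNE$ of $t(p,2)$. The slope condition holds because the bottom edge of $t(p,2)$ is the edge $NE$ of $t(p-1,2)$.

**Lemma 6.3.** *Suppose that $s(a_i)$ meets $u(a_k)$ in some state, with $d=i-k\ge2$. Then $a_k,\dots,a_i$ is the front chain of a $d\times d$ block.*

*Proof.* By Lemma 4.2, the cusps $b_j,\dots,b_{j+d}$ serve as the back chain provided that
$$x(a_{i-1})<x(b_j),\quad x(a_i)<x(b_{j+1}),\quad y(b_{j+d-1})<y(a_k),\quad y(b_{j+d})<y(a_{k+1}).$$
The second and fourth states are contained in the third, and the fifth is the reversal of the first. So there are two cases.

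Consider $(v^0,h^0)$. Since the slits meet, we have $y(b_i)<y(a_k)$ and $x(a_i)<x(b_{k+1})$, and $(k,i)$ is not wasteful. So either $y(b_{i+1})<y(a_{k+1})$ or $x(a_{i-1})<x(b_k)$. In the first case take $j=k+1$. In the second take $j=k$.

Consider $(v^-,h^-)$. Here $y(b_i)<y(a_k)$ and $x(a_i)<x(b_{k+2})$. By the second inequality, the slit $u(a_{k+1})$ of $G^-$ crosses $s(a_i)$ before the meeting point. An overshoot stops at the first slit it meets, so this crossing precedes the overshoot. That is, $y(b_{i+1})<y(a_{k+1})$. In the same way, the slit $s(a_{i-1})$ of $G^-$ crosses $u(a_k)$ before the meeting point, and so $x(a_{i-1})<x(b_{k+1})$. Take $j=k+1$. ∎

**Definition 6.4.** Let $d(F)$ be the largest $d$ such that there is a $d\times d$ block at $F$. It is finite because edges have finite degree, and it is the same for the two lower faces of a tetrahedron. We say that $F$ is *stuck* if $d(F)\ge2$ and there is no $d(F)\times(d(F)+1)$ block at $F$.

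Take a front chain as in Lemma 6.3. The $d\times d$ blocks with this front chain are at faces containing its last edge. Let $F$ be the lowest such face. There is no $d\times(d+1)$ block at $F$, since deleting $b_0$ would give a lower one. Hence $d(F)=d$ and $F$ is stuck.

The face $F$ determines the chain, and so the meeting point. Thus the number of remaining points is at most the number of stuck faces of $\mathcal V$.

**Lemma 6.5.** *At most $n$ faces of $\mathcal V$ are stuck.*

*Proof.* Suppose that $F$ is stuck, and let $d=d(F)$. The tetrahedron below $F$ is $t'=t(d,2)$. Let $F_1=WNE$ and $F'=WSE$ be its lower faces.

Deleting $b_0$ gives a $d\times(d-1)$ block at $F_1$. There is no $d\times d$ block at $F_1$, since restoring $b_0$ would give a $d\times(d+1)$ block at $F$. So $d(F')=d(F_1)=d-1$. The $d\times(d-1)$ block at $F_1$ is a $(d-1)\times d$ block at $F'$. Thus $F'$ is not stuck.

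We can recover $F$ from $F'$. In the coordinates that Definition 6.2 assigns to $F'$, it is the upper face $NSE$ of the tetrahedron above $F'$. So $F\mapsto F'$ is an equivariant injection from the stuck faces to the faces that are not stuck. There are $2n$ faces in all. ∎

Thus the number $P$ of pinched tetrahedra is at most $3n$.

At each vertex of the dynamic train-track, either one edge splits into $r+1$ and $r$ pinched tetrahedra are born, or $r+1$ edges merge into one and $r$ pinched tetrahedra die. Here $r$ is one or two. So there are at most $P$ vertices of each kind. Counting outgoing edges gives at most $3P\le9n$ edges.

### 6.6. Canonicity and complexity

The coordinates, the slits, and the speeds of the tips are determined by the region. The rules respect reflection, the half-turn, and the reversal. The only other choices are the drawing of the tracks inside their neighbourhoods and the identification of each region with its model. These are unique up to isotopy. So slit position is canonical.

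We now compute the movies and the dynamic train-track. Arithmetic on integers with $O(\log n)$ bits has unit cost. Store each region as a cyclic list of faces.

*Coordinates.* For the face $a_{i-1}a_ib_i$, let $\lambda$ be the number of $k<i$ with $y(a_k)>y(b_i)$. If $L_{i-1}$ is a toggle, then $\lambda=1$. Otherwise $\lambda=\min(i-r,\lambda'+1)$. Here $L_r$ is the last toggle before $L_{i-1}$, with $r=-\infty$ if there is none, and $\lambda'$ is the value for the face $a_{i-2}a_{i-1}b_i$ in the region below. This recursion descends a stack, so all values are found in linear time. They determine the $y$-coordinates, and the $x$-coordinates are found similarly. The five states, and so the movies, now cost a constant per face.

*Vertices.* The ends of the slits are monotone, by (5.4). So the front slits met by a moving front tip have consecutive indices, and the tip meets at most two back slits. When it crosses a cell, the four slits bounding that cell are found from the coordinates in constant time. Thus we list the vertices of the dynamic train-track in linear time.

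*Edges.* Each vertex destroys and creates boundedly many cells. For each corner of such a cell that is not a cusp, make a record of the following.

- The name of the point. This is a corner of an edge rectangle or, for $s(a_i)\cap u(a_k)$, the stack at $a_{i-1}a_i$ and the number $i-k$.
- The quadrant at the point that the cell occupies.
- The position of the current region relative to the named edge, and the current quarter of the movie.

Each record is a bounded tuple of integers of size $O(n)$. So a radix sort takes linear time. Ties involve boundedly many records and are broken using the speeds of the tips. Each record that creates a cell is now followed by the one that destroys it. This gives the edges, and completes the proof of Theorem 6.1. ∎

## 7. Sharpness

A dynamic position in a once-punctured torus bundle is *symmetric* if some homeomorphism isotopic to the elliptic involution preserves both surfaces. The elliptic involution is an automorphism of the veering triangulation, so canonical positions are symmetric.

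**Theorem 7.1.** *Suppose that $\mathcal V$ is the veering triangulation of the once-punctured torus bundle with monodromy $\pm R^{m_1}L^{m_2}\cdots R^{m_{q-1}}L^{m_q}$, where all $m_k\ge1$. Let $n=\sum m_k$. Then every symmetric dynamic position of $\mathcal V$ has at least*
$$2n+2\sum_k\lfloor m_k/2\rfloor$$
*pinched tetrahedra. Slit position has exactly this many. If all $m_k$ are even, the number is $3n$.*

We recall the structure of $\mathcal V$ from [7, 8]. The link space is the universal cover of $\mathbb R^2-\Lambda$, where $\Lambda$ is a lattice and the axes are the eigendirections of the monodromy. Cusps develop to lattice points, edges to primitive vectors, and tetrahedra to parallelograms.

Each syllable $R^m$ or $L^m$ of the bi-infinite monodromy word has a *pivot* edge vector $v$. After scaling and reflecting the axes, we have
$$v=(1,1),\qquad w_r=(r-m-\xi,\ r+\eta),\qquad 0<\xi,\eta<1,$$
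where the $w_r$ are lattice vectors and $v,w_0$ is a basis of $\Lambda$. Up to translation, the tetrahedra having $v$ as an equatorial edge are $(0,w_r,v,w_{r+1})$ for $0\le r\le m$. They are consecutive along the branch line of an upward prong at $0$, and their top edges are the $w_{r+1}$. Up to sign, every edge vector is either a pivot or a vector $w_r$ with $0<r<m$, for exactly one syllable.

### 7.1. Labels

Fix a symmetric dynamic position $(B^*,B_*)$. Each complementary component lies in the green region of a cusp $c$ and the purple region of a cusp $c'$. Its *label* is the developed vector $c'-c$. Shells have label zero. Let $\Pi$ be the set of all labels. By symmetry, $\Pi=-\Pi$.

Consider the green branch line of an upward prong at a cusp developing to $0$. Its crease passes through a sequence of pinched tetrahedra, with labels $g_k$.

**Lemma 7.2.** *The heights $y(g_k)$ are strictly increasing. Each vertex on the branch line lies on $B_*$. If its tetrahedron has top edge vector $w$, then the labels just before and just after it satisfy $g_k+g_{k+1}=w$.*

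*Proof.* Consecutive labels differ by the edge dual to the purple sector crossed between them. Consider the sectors bounding the purple region of a cusp. By Section 2.3, their dual edges change from pointing up to pointing down exactly across the creases. Our branch line enters and leaves a pinched tetrahedron through its two purple faces. These are smooth and meet in a crease. So $g_{k-1}$ and $g_{k+1}$ lie on opposite sides of $g_k$ in height. Thus the heights are strictly monotone.

Some lift of the symmetry rotates the given tetrahedron, and so fixes its dual vertex. It acts on the developed cusps by $z\mapsto w-z$. Since $w$ is primitive, it fixes no cusp, and hence no purple region. So the vertex lies on $B_*$, and the lift exchanges the purple regions that the branch line leaves and enters there. This gives $g_k+g_{k+1}=w$. The heights $y(w)$ increase along the branch line, so the $y(g_k)$ also increase. ∎

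In particular, suppose that two consecutive vertices have top edges $w$ and $w'$. Then there is at least one label between them, and each such label $g$ satisfies
$$y(w)<2y(g)<y(w').\tag{7.3}$$
So upward prongs carry exactly the labels of positive height.

The next lemma is close in spirit to the three-distance theorem.

**Lemma 7.4.** *Suppose that $g\in\Pi$ is non-zero. Among the lattice points with $|x|<|x(g)|$, the nearest in height above $g$ and the nearest in height below $g$ both lie in $\Pi$. The same holds with $x$ and $y$ exchanged.*

*Proof.* We prove the second statement; the first follows by exchanging green and purple. We may assume that $y(g)>0$.

Inside a pinched tetrahedron labelled $g$, the green branch line is dual to a face $(0,z,z')$. So the two components beside its crease have labels $g-z$ and $g-z'$. The previous vertex has the taller of $z$ and $z'$ as its top edge. The next vertex has top edge $z+z'$. By (7.3),
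$$0<y(z),\,y(z')<2y(g)<y(z+z').$$
Thus $g-z$ and $g-z'$ both satisfy $|y|<y(g)$.

If a lattice point $z''$ satisfies $|y(z'')|<y(g)$, then $g-z''$ has height in $(0,y(z+z'))$. The rectangle of the tetrahedron $(0,z,z',z+z')$ has no lattice point in its interior. So $x(g-z'')$ is not strictly between $x(z)$ and $x(z')$. Hence $g-z$ and $g-z'$ are the two nearest points. ∎

### 7.2. Proof of Theorem 7.1

Fix a syllable and set $\mu=m+\xi+\eta$. On $\Lambda$, the function $y-x$ takes values in $\mu\mathbb Z$. Consider the lattice points with $0<y<\mu$. Call those of the form $dv$ or $w_r$ *near*. The near points have $|x|<\mu$, and the others have $|x|>\mu$.

**Claim.** *Suppose that an interval of heights in $(0,\mu)$ contains a label and exactly one near point $z$. Then $z$ is a label.*

To see this, take the label $g$ in the interval with least $|x|$. If $g\ne z$, then $|x(z)|<|x(g)|$. So Lemma 7.4 gives a label with smaller $|x|$ whose height lies between those of $g$ and $z$, possibly equal to that of $z$. This is a contradiction, and the claim follows.

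For $1\le r\le m$, the interval $\big(\frac{r+\eta}2,\frac{r+1+\eta}2\big)$ contains a label, by (7.3). Its only near point is $\frac{r+1}2v$ if $r$ is odd, and $w_{r/2}$ if $r$ is even. So $\Pi$ contains $dv$ for $1\le d\le(m+1)/2$, and $w_r$ for $1\le r\le m/2$. Exchanging green and purple, it also contains $w_r$ for $m/2\le r\le m-1$.

Suppose that $m$ is even. Take an upward branch line carrying the label $w_{m/2}$. Let $g$ be its last label before the vertex with top edge $w_{m+1}$. Then $y(w_{m/2})\le y(g)<y(w_{m+1})/2$. So the next label, $w_{m+1}-g$, has height in $\big(\frac{m+1+\eta}2,\frac m2+1\big]$. The only near point in this interval is $(\frac m2+1)v$, which is therefore a label.

Thus each syllable contributes the labels
$$\pm w_r\quad(0<r<m),\qquad \pm dv\quad(1\le d\le\lfloor m/2\rfloor+1).$$
These number $2m+2\lfloor m/2\rfloor$. Different syllables contribute different vectors, because edge vectors are primitive and distinct. Deck transformations act on labels through the monodromy, which shifts the syllables by one period. This proves the lower bound.

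Finally, consider slit position. Apart from at most $2n$ corners, each pinched tetrahedron comes from the front chain of a $d\times d$ block with $d\ge2$, by Lemma 6.3. The tetrahedra are parallelograms, so all edges of this chain develop to a single vector $v$. The tetrahedra of the block have $v$ as an equatorial edge, and they have $2d-1$ different top edge vectors. So $v$ is a pivot and $2d-1\le m+1$. For each such $v$ and $d$ there are two chains up to deck transformations, one on each side of the edge. This gives at most $2\lfloor m/2\rfloor$ further pinched tetrahedra per syllable, matching the lower bound. ∎

### 7.3. A final question

Theorem 7.1 determines the best constant for pinched tetrahedra in canonical positions. We do not claim that the resulting constant nine, for edges of the dynamic train-track, is best possible. The lower bound also makes essential use of symmetry.

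**Question 7.5.** Is there a sequence of veering triangulations, with $n$ tetrahedra and $n\to\infty$, having (non-canonical) dynamic positions with $o(n)$ pinched tetrahedra?
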